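\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\pre}{{\rm pre}}
\newcommand{\Part}[1]{\bigskip\begin{center}{\large\sc Part #1}\end{center}}

\begin{document}

\title[Isolated circular orders and Markov systems]
{A short proof of Matsumoto's theorem on isolated circular orders of $PSL(2,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Matsumoto's correspondence between isolated
circular orders of $PSL(2,\Z)$ and Markov systems. Both directions rest on
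one lemma about extending a circular arrangement of a finite set.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $G$ is the group
$\langle a,b\mid a^2=b^3=e\rangle\cong PSL(2,\Z)$.
Matsumoto \cite{M2} described its isolated circular orders by finite patterns
of intervals on the circle, called Markov systems. Our aim is a short proof of
his theorem.

The proof in \cite{M2} adapts the method of Mann and Rivas \cite{MR} for free
groups. In one direction it studies the minimal set of a circle action, using
results of \cite{MR} and \cite{McC}, and then perturbs the action. In the
other it builds strict ping-pong domains for $[G,G]$ and uses the continuity
of the dynamical realization. Jibiki and Maruyama \cite{JM} also prove
isolation by passing to a free subgroup. Here these steps are replaced by a
combinatorial criterion for isolation (Corollary \ref{crit}). The only result
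on orders that we quote is that a circular order comes from a circle action.

The idea of extending orders along a filtration of an amalgam is due to
Bludov and Glass \cite{BG}, and Ito \cite{I} constructed isolated left orders
by making that extension unique. For circular orders of $G$ all the extensions
can be listed, so that uniqueness is necessary as well as sufficient. Our
ping-pong arguments are modelled on \cite{MR,MMRT,M2}.

Part I contains the criterion and the statement of the theorem. Part II goes
from orders to Markov systems, and Part III goes back. The correspondence does
not distinguish an order from its conjugates, so we first prove a bijection
for conjugacy classes. Part IV deduces the statement as it is worded in
\cite{M2}.

\Part{I}
Sections 2 and 3 lead to the criterion for isolation. Markov systems and
Theorem \ref{T} are in Section 4.

\section{Circular orders}

A {\em circular order} of $G$ is a map $c:G^3\to\{0,\pm1\}$ which is invariant
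under left multiplication, vanishes exactly on the triples with a repeated
entry, and satisfies
\begin{equation}\label{cocycle}
c(g_2,g_3,g_4)-c(g_1,g_3,g_4)+c(g_1,g_2,g_4)-c(g_1,g_2,g_3)=0.
\end{equation}
Equivalently, $c$ gives each finite subset of $G$ a {\em configuration}, that
is, an arrangement around the oriented circle, compatibly with inclusions and
left multiplication. Two elements of a finite set $F$ are {\em adjacent in
$F$} if they are consecutive in its configuration. The {\em gaps} of $F$ are
the open intervals from each element to the next. The gaps of a closed subset
of $S^1$ are the components of its complement.

The order $c$ is {\em isolated} if for some finite $F\subset G$ no other
circular order gives $F$ the same configuration. The {\em conjugates} of $c$
are the orders
$$c^h(g_1,g_2,g_3)=c(g_1h,g_2h,g_3h),\qquad h\in G.$$
They are isolated if $c$ is.

All actions on $S^1$ are by orientation preserving homeomorphisms. If
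$x_0\in S^1$ has trivial stabilizer, the orientation of the triples
$(g_1x_0,g_2x_0,g_3x_0)$ is a circular order $c$, and we call the action a
{\em realization of $c$ based at $x_0$}. The same action, based at $hx_0$,
realizes $c^h$. It is standard that every circular order of a countable group
has a realization; see for instance \cite[Section 3]{MMRT}.

\section{Extension of configurations}

The {\em letters} are $a,b,b^{-1}$. A word is {\em reduced} if $a$ and
$b^{\pm1}$ alternate in it, and we identify elements of $G$ with reduced
words. The {\em prefix} $\pre(g)$ is the leftmost letter of $g$. We agree that
$\pre(e)=a$.

Let $C_n=\langle a\rangle$ for odd $n$ and $C_n=\langle b\rangle$ for even
$n$. Put
$$N_1=\{e,a\},\qquad N_{n+1}=(C_{n+1}\setminus\{e\})N_n,\qquad
S_n=N_1\cup\dots\cup N_n,\qquad S_0=\emptyset.$$
By the uniqueness of reduced words, the sets $N_n$ partition $G$, and
\begin{equation}\label{step}
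S_{n+1}=S_{n-1}\sqcup\bigsqcup_{t\in C_{n+1}}tN_n.
\end{equation}
By induction $S_n$ is $C_n$-invariant. The elements of $N_n$ are said to have
{\em level} $n$. The prefix is $a$ on odd levels and $b^{\pm1}$ on even
levels.

For $n\ge2$, call a configuration of $S_n$ {\em admissible} if it is
$C_n$-invariant and its restriction to $S_{n-1}$ is $C_{n-1}$-invariant.

\begin{lemma}\label{ext}
Every admissible configuration of $S_n$ extends to an admissible configuration
of $S_{n+1}$. Such an extension is the only one if and only if, in it,
\begin{itemize}
\item[$(U_n)$] no element of $N_n$ is adjacent in $S_{n+1}$ to an element of
$N_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $C=C_{n+1}=C_{n-1}$. An extension is admissible exactly when it is
$C$-invariant. The group $C$ permutes the gaps of $S_{n-1}$, and it does so
freely, because a gap is determined by its initial point.

For a gap $J$ of $S_{n-1}$, let $P_J$ be the linearly ordered set of the
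elements of $N_n$ in $J$. By (\ref{step}), an invariant extension must fill
$J$ with the disjoint chains $tP_{t^{-1}J}$, $t\in C$, each in its own order.
Conversely, choose one gap in each $C$-orbit, interleave its chains in any
way, and transport the result to the other gaps by $C$. This gives an
invariant extension. So an extension exists, and it is unique if and only if
no gap receives two nonempty chains.

If a gap receives two, then any extension has adjacent elements $g\in tN_n$
and $h\in t'N_n$ with $t\ne t'$ in $C$. The pair $t^{-1}g,t^{-1}h$ violates
$(U_n)$. Conversely, two elements violating $(U_n)$ lie in one gap of
$S_{n-1}$ and in different chains.
\end{proof}

\begin{corollary}\label{crit}
A circular order of $G$ is isolated if and only if it satisfies $(U_n)$ for
all large $n$.
\end{corollary}

\begin{proof}
A circular order restricts to an admissible configuration of each $S_n$.
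Conversely, repeated use of Lemma \ref{ext} extends any admissible
configuration to an arrangement of $G$ invariant under $a$ and $b$, that is,
to a circular order. Hence $c$ is determined by its restriction to $S_{n_0}$,
$n_0\ge2$, exactly when each step from $S_n$ to $S_{n+1}$ with $n\ge n_0$ is
unique.
\end{proof}

\section{Markov systems}

We recall the definition from \cite{M2}. A {\em Markov system} $\M$ is an
action of $G$ on $S^1$ together with subsets $[a],[b],[b^{-1}]$, with union
$X$, subject to five conditions.
\begin{itemize}
\item[(A)] The three sets are pairwise disjoint, and each is a union of
$k\geq1$ disjoint closed intervals, none of them a point.
\item[(B)] No gap of $X$ has both ends in the same set $[t]$.
\end{itemize}
The components of $[t]$ are called {\em $t$-intervals}. A gap of $X$ is
{\em principal} if it has an end in $[a]$, and {\em complementary} otherwise.
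Let $[[b]]$ be the union of $[b]$, $[b^{-1}]$ and the complementary gaps, and
call its components {\em blocks}. The $k$ blocks alternate with the
$a$-intervals, and the $2k$ principal gaps lie between them.
\begin{itemize}
\item[(C)] $a[a]=[[b]]$.
\item[(D)] $b[a]=[b]$ and $b[b]=[b^{-1}]$.
\end{itemize}
By (C), $a$ pairs off the principal gaps. By (D), each $\langle b\rangle$-orbit
of gaps of $X$ consists of two principal gaps and a complementary one, which
gives a second pairing. The two pairings arrange the principal gaps in cycles,
whose steps are alternately by $a$ and by $b^{\pm1}$.
\begin{itemize}
\item[(E)] There is only one cycle.
\end{itemize}
Two Markov systems are {\em equivalent} if an orientation preserving
homeomorphism of $S^1$ carries each set $[t]$ of one onto that of the other.
This just says that they have the same {\em cyclic word}, obtained by listing
the types of the $3k$ intervals around the circle.

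\begin{lemma}\label{pp}
Assume {\rm(A)--(D)}, but allow intervals to be points.
\begin{enumerate}
\item If $g\ne e$, $s$ is a letter and the word $gs$ is reduced, then
$g[s]\subset[\pre(g)]$.
\item Let $J$ be a principal gap and $g\in G$. Then $gJ$ is a gap of $X$ or
lies in $[\pre(g)]$. If $gJ$ is a principal gap, the successive letters of $g$
move $J$ along its cycle without turning back.
\item If {\rm(E)} holds, then no interval is a point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Iterate $a[b^{\pm1}]\subset[a]$ and $b^{\pm1}[a]=[b^{\pm1}]$.

(2) Apply the letters of $g$ to $J$ from right to left. While the images are
principal gaps, they follow the cycle, and do not turn back because $g$ is
reduced. The first other image, if there is one, is a complementary gap
reached by $b^{\pm1}$. The next letter, if any, is $a$, which sends this gap
into $[a]$. From then on (1) applies.

(3) We adapt an argument from \cite[Section 10]{M2}. If some interval is a
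point, then by (D) some $a$-interval $K$ is a point. Let $J$ be the gap on its
left. The block $aK$ is a point, so it is a $t$-interval with $t=b^{\pm1}$.
Thus $t^{-1}aK$ is again a one-point $a$-interval. The gap on its left is
$t^{-1}aJ$, two steps beyond $J$ on the cycle. By (E), repeating this reaches
$k$ different gaps, and so all the $a$-intervals. By (C) every block is then a
point. This is absurd, as some block contains a complementary gap.
\end{proof}

Let $J$ be a principal gap of a Markov system, with ends $p\in[a]$ and
$q\in[b]\cup[b^{-1}]$. Going once around the cycle from $J$, starting with a
step by $b^{\pm1}$, gives an element
$$f=ab_k\cdots ab_1,\qquad b_i\in\{b,b^{-1}\},$$
which preserves $J$ and fixes $p$ and $q$. By (E), every gap of $X$ is a
translate of $J$. By Lemma \ref{pp}(2),
\begin{equation}\label{stab}
gJ\cap J\ne\emptyset\iff g\in\langle f\rangle.
\end{equation}

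\begin{definition}
A point $x_0\in J$ is {\em good} if $f^nx_0\to p$ and $f^{-n}x_0\to q$ as
$n\to+\infty$.
\end{definition}

By (\ref{stab}) a good point has trivial stabilizer, so its orbit defines a
circular order $c(\M,x_0)$. This is how orders are attached to Markov systems
in \cite{M2}.

\begin{Theorem}[Matsumoto]\label{T}
{\rm(1)} The assignment $\M\mapsto c(\M,x_0)$, with $x_0$ good, induces a
bijection from the equivalence classes of Markov systems to the conjugacy
classes of isolated circular orders of $G$.

{\rm(2)} The set of isolated circular orders of $G$ is itself in bijection
with the set of equivalence classes of Markov systems.
\end{Theorem}

Assertion (2) is \cite[Theorem 1]{M2}, and (1) is the precise form of the
correspondence constructed there; see Remark \ref{conj}.

\Part{II}
We show that in an isolated order the prefix changes only finitely often, and
read off a Markov system. The outcome is Theorem \ref{toM}.

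\section{Prefixes in an isolated order}

\begin{proposition}\label{tame}
Let $c$ be isolated. Then $G$ is a disjoint union of finitely many closed
intervals $[g,h]$ of $c$, possibly with $g=h$, on each of which the prefix is
constant.
\end{proposition}

\begin{proof}
Call a pair of elements a {\em switch} if they have different prefixes and are
adjacent in some $S_m$. They are then adjacent in every smaller set containing
both. Choose $n_0$ such that $(U_n)$ holds for $n\ge n_0$. We claim that the
levels of a switch add up to at most $2n_0$.

Let $g,h$ be a switch with levels $n\le m$. Then $m\ge2$. Put
$t=\pre(h)\in C_m$. The elements $t^{-1}g$ and $t^{-1}h$ are adjacent in
$S_m$, and their levels are as follows.
\begin{itemize}
\item If $m-n$ is odd, they are $n+1$ and $m-1$.
\item If $m-n$ is even, then $t=b^{\pm1}$ and $\pre(g)=t^{-1}$, so they are
$n$ and $m-1$.
\end{itemize}
In both cases the new levels have opposite parity, so the new pair is a
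switch. Use the second move once if $m-n$ is even, and then the first move
until the levels are consecutive, say $j$ and $j+1$. The resulting switch
violates $(U_j)$, so $j<n_0$. The sum of the levels has dropped by at most
one. Hence $n+m\le2j+2\le2n_0$, as claimed.

Thus $F=S_{2n_0}$ contains all the switches. Let $(g,h)$ be a gap of $F$ which
contains an element of $G$. For large $n$, any two consecutive elements of the
chain $S_n\cap[g,h]$ include one outside $F$, so they have the same prefix.
Hence the prefix is constant on $[g,h]$. Cutting $G$ at the empty gaps of $F$
now gives the required intervals.
\end{proof}

\section{The Markov system of an isolated order}\label{constr}

Take a realization, based at $x_0$, of an isolated order $c$. The prefix of an
orbit point $gx_0$ means $\pre(g)$. Let $G_t$ be the set of elements with
prefix $t$, and $\Lambda_t$ the set of accumulation points of $G_tx_0$. These
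are nonempty compact sets. Their union $\Lambda$ is the accumulation set of the
orbit, so it is $G$-invariant. Since $bG_a=G_b$, $bG_b=G_{b^{-1}}$ and
$aG_a=G_b\cup G_{b^{-1}}\cup\{e,a\}$, we have
\begin{equation}\label{lam}
b\Lambda_a=\Lambda_b,\qquad b\Lambda_b=\Lambda_{b^{-1}},\qquad
a\Lambda_a=\Lambda_b\cup\Lambda_{b^{-1}}.
\end{equation}
Define $[t]$ as the union of $\Lambda_t$ and the gaps of $\Lambda$ with both
ends in $\Lambda_t$.

\begin{theorem}\label{toM}
These sets make the action a Markov system $\M(c)$, whose equivalence class
depends only on the conjugacy class of $c$. Each principal gap contains a good
point of the form $hx_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{tame}, the orbit is covered by disjoint closed arcs
$K_1,\dots,K_r$ with ends in the orbit, each carrying a single prefix. A point
of $\Lambda\cap K_i$ lies in $\Lambda_t$ only for that prefix $t$, so the sets
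$\Lambda_t$ are disjoint. The orbit does not accumulate from the right at the
right end of $K_1$, nor from the left at its left end. Since $G$ is transitive
on the orbit, no orbit point lies in $\Lambda$.

Call a gap of $\Lambda$ {\em mixed} if its ends lie in different sets
$\Lambda_t$. These sets are at positive distance from one another, so there
are finitely many mixed gaps. The sets $[t]$ are closed and disjoint, and the
gaps of their union are the mixed gaps. So each $[t]$ is a finite union of
closed intervals, possibly points, and (B) holds. The set $[[b]]$ consists of
$\Lambda_b\cup\Lambda_{b^{-1}}$ and the gaps of $\Lambda$ with both ends in
that union. Hence (\ref{lam}) gives (C) and (D). By (D) the three sets have
equally many components.

The ends of a mixed gap lie in different arcs $K_i$, so its closure contains
an end of some $K_i$. This is an orbit point, so it is not in $\Lambda$, and
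it lies in the gap itself. Gaps of the invariant set $\Lambda$ which meet one
orbit are translates of each other. Thus Lemma \ref{pp}(2) gives (E), and
Lemma \ref{pp}(3) completes (A).

Let $hx_0$ be an orbit point in a principal gap $J$. The sequence
$(f^nhx_0)_{n\in\Z}$ is strictly monotone in $J$. Its two limits lie in
$\Lambda$, so they are the ends of $J$. For large positive $n$ the prefix of
$f^nh$ is $a$, so the forward limit is $p$. Hence $hx_0$ is good.

Finally, $K_i$ meets $\Lambda$ exactly when it contains infinitely many orbit
points. So the cyclic word of $\M(c)$ is obtained by listing the prefixes of
the infinite intervals of Proposition \ref{tame} and merging consecutive equal
letters. It is therefore independent of the realization. Moving the base point
to $hx_0$ does not change the sets $\Lambda_t$, because $\pre(gh)=\pre(g)$ for
all but finitely many $g$. So $\M(c^h)$ is equivalent to $\M(c)$.
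\end{proof}

\Part{III}
We prove that the map of Part II is onto (Theorem \ref{toc}) and that it
separates conjugacy classes (Proposition \ref{uniq}).

\section{Isolation}

\begin{theorem}\label{toc}
Every Markov system is equivalent to one with a good point. If $x_0$ is a good
point of $\M$, then $c=c(\M,x_0)$ is isolated and $\M(c)$ is equivalent to
$\M$.
\end{theorem}

\begin{proof}
The first step is taken from \cite[Section 10]{M2}. Fix a principal gap $J$
and write $f=au$. The map $u:J\to aJ$ uses $a$ only on gaps other than $J$ and
$aJ$. Choose a homeomorphism $\theta$ of $J$ which moves every point towards
$p$. Redefine $a$ as $\theta u^{-1}$ on $aJ$ and as $u\theta^{-1}$ on $J$. We
get a Markov system with the same sets $[t]$, in which $f|_J=\theta$. Every
point of $J$ is now good.

Let $x_0\in J$ be good. By Lemma \ref{pp}(2), the orbit points in $[t]$ have
prefix $t$. Any gap of $X$ has the form $gJ$, and by (\ref{stab}) its orbit
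points form the monotone sequence $(gf^nx_0)_{n\in\Z}$, which runs from $gq$
to $gp$. For large positive $n$, the reduced word of $gf^n$ ends in $b_1$, and
that of $gf^{-n}$ ends in $a$. So Lemma \ref{pp}(1) gives
$$gp=gf^np\in[\pre(gf^n)],\qquad gq=gf^{-n}q\in[\pre(gf^{-n})].$$
We can therefore enlarge each $t$-interval to an open arc, with ends in the
orbit, in which all orbit points have prefix $t$. Take these arcs pairwise
disjoint. Only finitely many orbit points lie outside them, so for large $n$
all such points, including the ends of the arcs, belong to $S_{n-1}x_0$.

For such $n$, two elements of $N_n\cup N_{n+1}$ which are adjacent in
$S_{n+1}$ give points of the same arc, and so have the same prefix. Since
prefixes on consecutive levels differ, $(U_n)$ holds. By Corollary \ref{crit},
$c$ is isolated.

The same description of the orbit shows that
$\partial[t]\subset\Lambda_t\subset[t]$. In view of (B), the construction of
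Section \ref{constr}, applied to this action, returns the given sets $[t]$.
\end{proof}

\section{Uniqueness}

\begin{proposition}\label{uniq}
Let $x_0\in J$ and $x_0'\in J'$ be good points of Markov systems $\M$ and
$\M'$. If an equivalence from $\M$ to $\M'$ sends $J$ to $J'$, then
$c(\M,x_0)=c(\M',x_0')$.
\end{proposition}

\begin{proof}
After conjugating one action, we may assume that the systems have the same
sets $[t]$ and that $J=J'$. Call the components and the gaps of $X$
{\em cells}.

In either action, $b$ shifts the $3k$ components of $X$ by $\pm k$ places,
since it has order three, and (D) decides the sign. Likewise $a$ shifts the
cyclic sequence of $a$-intervals and blocks by $k$ places. So the two actions
agree on how $b$ permutes the cells, and on how $a$ permutes the
$a$-intervals, blocks and principal gaps. In particular they give the same
element $f$.

By induction on the length of $g$, the points $gx_0$ and $gx_0'$, each taken
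in its own action, lie in the same cell. The step is clear when $b^{\pm1}$ is
added on the left. If $ag$ is reduced, then $gx_0\notin[a]$ by Lemma
\ref{pp}(2). So the two points lie in one block or principal gap, which $a$
maps onto the same cell in both actions.

Let $d$ be the difference of the two orders. We claim that $d(e,t,g)=0$ for
$t\in\{a,b\}$ and $g\in G$. The cells $J$ and $tJ$ are distinct. If $gx_0$
lies in a third cell, these three cells determine the orientation of
$(x_0,tx_0,gx_0)$. Otherwise $g=f^n$ or $g=tf^n$ by (\ref{stab}). The sign of
$n$ then determines the orientation, in the same way for both actions, since
both base points are good. This proves the claim.

By invariance, $d(x,xt,y)=0$ for all $x,y\in G$ and $t\in\{a,b\}$. Applying
(\ref{cocycle}) to $(x,xt,y,z)$ gives $d(xt,y,z)=d(x,y,z)$. As $a$ and $b$
generate $G$, we conclude that $d(x,y,z)=d(y,y,z)=0$.
\end{proof}

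\begin{proof}[Proof of Theorem \ref{T}(1)]
By Theorem \ref{toM}, $c\mapsto\M(c)$ maps conjugacy classes of isolated
orders to equivalence classes of Markov systems. By Theorem \ref{toc} this map
is onto. Suppose that $\M(c)$ and $\M(c')$ are equivalent, and choose
principal gaps which correspond under an equivalence. By Theorem \ref{toM}
they contain good points $hx_0$ and $h'x_0'$ from the orbits of the base
points. Proposition \ref{uniq} gives $c^h=(c')^{h'}$. So the map is a
bijection, and by Theorem \ref{toc} its inverse is induced by
$\M\mapsto c(\M,x_0)$.
\end{proof}

\Part{IV}
A family of examples completes the proof of Theorem \ref{T}.

\section{Examples and counting}

The following systems are the finite lifts found in \cite{M1,M2}. Let
$k=6\ell+1$ with $\ell\geq0$, and $S^1=\R/3k\Z$. Centre a closed interval of
length $1/2$ at each integer $j$, and give it type $a$, $b$ or $b^{-1}$
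according as $j\equiv0$, $1$ or $2\pmod 3$. Let $b$ be the translation by $k$.
Let $a$ be the involution which shifts the cyclic sequence of $a$-intervals
and blocks by $k$ places, and is affine on each of them and on each principal
gap. Since $k\equiv1\pmod 6$, (A)--(D) hold.

For $i\in\Z/k\Z$, let $L_i$ and $R_i$ be the gaps to the left and right of the
$a$-interval centred at $3i$. Then
$$bL_i=R_{i+2\ell},\qquad aR_i=L_{i+3\ell+1},\qquad abL_i=L_{i+5\ell+1}.$$
As $5\ell+1$ is prime to $k$, (E) holds too.

\begin{proof}[Proof of Theorem \ref{T}(2)]
Equivalence classes of Markov systems are determined by finite words, and the
examples give infinitely many. So they form a countably infinite set. By (1),
the isolated orders fall into countably infinitely many conjugacy classes,
each of them countable. So they too form a countably infinite set.
\end{proof}

\begin{remark}\label{conj}
Conjugacy cannot be dropped from Theorem \ref{T}(1). In $c=c(\M,x_0)$, the
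immediate neighbours of $e$ are $f^{\pm1}$, and in $c^h$ they are
$hf^{\pm1}h^{-1}$. For $h=b_1^{-1}$ the latter have length $2k+1$ instead of
$2k$. So $c^h\ne c$, although the two orders have the same Markov system. The
system built in \cite[Section 9]{M2} is likewise unchanged when the base point
moves along its orbit. The two constructions of that paper should therefore be
understood as mutually inverse up to conjugacy.
\end{remark}

\end{document}
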